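\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RP}[1]{\mathbb{R}\mathrm{P}^{#1}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\cc}{\chi_{\mathrm{conv}}}
\DeclareMathOperator{\ew}{ew}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{\textbf{Chromatic numbers of normal quadrangulations in all dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Kaiser, Lo, Nakamoto, Nozaki and Ozeki showed that normal
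  quadrangulations of the projective space $\RP 3$ have unbounded
  chromatic number, and asked whether the same is true of $\RP d$ for
  $d\geq 4$. We answer this question by determining all chromatic
  numbers of normal quadrangulations of every connected closed
  triangulable manifold of dimension at least three, even when the
  parities of cycles are prescribed and the edge-width is required to
  be large. For $\RP d$ with $d\geq3$, they are $2$ and all integers
  $k\geq4$. In fact, every graph $H$ is an induced subgraph of a normal
  quadrangulation of $\RP d$ with chromatic number at most
  $\max\{4,\chi(H)\}$. We also show that convexity changes the answer:
  for antipodal quotients of centrally symmetric cubical
  $(d+1)$-polytopes, the largest chromatic number is at least
  $2^{d-1}+1$ and at most $O(2^d d\log d)$. Up to a shift of the
  dimension, it is the Borsuk number for finite sets in normed spaces.
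\end{abstract}

\section{Introduction}
\label{sec:introduction}

Graphs in this paper are finite and simple. A graph $G$ is
\emph{$k$-colourable} if its vertices can be given $k$ colours so that
adjacent vertices get different colours. The least such $k$ is the
\emph{chromatic number} $\chi(G)$, and $G$ is \emph{$k$-chromatic} if
$\chi(G)=k$. When $G$ is embedded in a space $X$, its \emph{edge-width}
$\ew(G)$ is the minimum length of a closed walk of $G$ that is not
contractible in $X$, or $\infty$ if there is no such walk.

On a fixed closed surface the chromatic number is bounded, and large
edge-width makes the bound very small. Five colours then suffice by a
theorem of Thomassen~\cite{Thomassen}, and Hutchinson~\cite{Hutchinson}
showed that three suffice if the surface is orientable and all faces
have even length. Orientability is needed here, as one sees from
\emph{quadrangulations}, the embedded graphs all of whose faces are
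quadrilaterals.

\begin{theorem}[Youngs~\cite{Youngs}, 1996]
  A quadrangulation of $\RP2$ has chromatic number $2$ or $4$.
\end{theorem}

Kaiser and Stehl\'{\i}k~\cite{KS} extended this result to higher
dimensions using certain spanning subgraphs of triangulations. We are
concerned with a second extension, due to Hachimori, Nakamoto and
Ozeki~\cite{HNO}. A \emph{cubical complex} is a finite regular cell
complex in which each cell, with its faces, is combinatorially a cube.
A \emph{normal quadrangulation} of a manifold $X$ is the $1$-skeleton
of a cubical complex with underlying space $X$. One may also require the
\emph{intersection property}, that two cells which meet do so in a
single common face. All our constructions have this property, and our
upper bounds and non-existence statements do not use it. The results
below therefore hold under either convention.

It was proved in~\cite{HNO} that non-bipartite normal quadrangulations
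of $\RP d$ are $4$-chromatic under a geometric condition involving
zonotopal tilings, and it was asked whether that condition can be
dropped. In dimension three it cannot.

\begin{theorem}[Kaiser, Lo, Nakamoto, Nozaki and Ozeki~\cite{KLNNO}, 2025]
  \label{t:KLNNO}
  Every complete graph is contained in some normal quadrangulation of
  $\RP3$. For $d\geq2$, no normal quadrangulation of $\RP d$ is
  $3$-chromatic.
\end{theorem}

The construction in~\cite{KLNNO} depends on a theorem about hexahedral
meshes in $\RR^3$, and the higher dimensions were left open.

\begin{problem}[{\cite[Problem~1.6]{KLNNO}}]\label{p:KLNNO}
  Given $d\geq4$ and $t\geq4$, does $\RP d$ have a normal
  quadrangulation that is not $t$-colourable?
\end{problem}

Our first result solves Problem~\ref{p:KLNNO} and shows that the gap
at $3$ is the only gap.

\begin{theorem}\label{t:projective}
  Let $d\geq3$. Then $\RP d$ has a $k$-chromatic normal quadrangulation
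  if and only if $k=2$ or $k\geq4$. For each $k\geq4$, there is one
  containing the complete graph $K_k$, and there are others of
  arbitrarily large edge-width.
\end{theorem}

To treat other manifolds, we keep track of the parities of cycles. Let
$G$ be a normal quadrangulation of a connected closed manifold $X$.
Each $2$-cell has four edges, so the cochain with value $1$ on every
edge is a cocycle modulo $2$. We call its class
$w(G)\in H^1(X;\ZZ_2)$ the \emph{parity class} of $G$. Its value on a
closed walk is the length of the walk modulo $2$, so $w(G)=0$ if and
only if $G$ is bipartite. A class in $H^1(X;\ZZ_2)$ is \emph{integral}
if it is the reduction of a class in $H^1(X;\ZZ)$, or equivalently, if
it vanishes on the torsion subgroup of $H_1(X;\ZZ)$. The second half of
Theorem~\ref{t:KLNNO} has been generalised as follows.

\begin{theorem}[Enami and Matsushita~{\cite[Theorem~B]{EM}}, 2025]
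  \label{t:EM}
  If the parity class of a normal quadrangulation $G$ is not integral,
  then $\chi(G)\geq4$.
\end{theorem}

We prove that in dimension at least three there is no further
obstruction, either to subgraphs or to chromatic numbers.

\begin{theorem}\label{t:universal}
  Let $X$ be a connected closed triangulable manifold of dimension
  $d\geq3$, and let $w\in H^1(X;\ZZ_2)$ be non-zero. Let $g$ be an
  integer and $H$ a graph with no cycle of length less than $g$. Then
  $X$ has a normal quadrangulation $G$ that contains $H$ as an induced
  subgraph and satisfies
  \[
    w(G)=w,\qquad \ew(G)\geq g,\qquad \chi(G)\leq\max\{4,\chi(H)\}.
  \]
\end{theorem}

\begin{theorem}\label{t:spectrum}
  For $X$ and $w$ as in Theorem~\ref{t:universal} and an integer $k$,
  the following are equivalent.
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item $X$ has a $k$-chromatic normal quadrangulation with parity
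    class $w$.
  \item $X$ has such quadrangulations of arbitrarily large edge-width.
  \item Either $k\geq4$, or $k=3$ and $w$ is integral.
  \end{enumerate}
\end{theorem}

\begin{corollary}\label{c:spectrum}
  Let $X$ be a connected closed triangulable manifold of dimension at
  least $3$. The set of chromatic numbers of its normal
  quadrangulations is
  \[
    \begin{array}{ll}
      \{2\} & \text{if $H_1(X;\ZZ)$ is finite of odd order,}\\
      \{2,4,5,6,\dots\} & \text{if $H_1(X;\ZZ)$ is finite of even order,}\\
      \{2,3,4,5,\dots\} & \text{if $H_1(X;\ZZ)$ is infinite.}
    \end{array}
  \]
\end{corollary}

Since the question in~\cite{HNO} was about the role of geometry, we
also examine the effect of convexity. Let $P=-P$ be a
$(d+1)$-dimensional convex polytope that is \emph{cubical}, meaning
that its proper faces are combinatorial cubes. Identifying antipodal
points of $\partial P$ gives a normal quadrangulation of $\RP d$, which
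we call \emph{convex}. Let $\cc(d)$ be the supremum of the chromatic
numbers of convex normal quadrangulations of $\RP d$.

The \emph{diameter graph} of a finite set in a normed space joins the
pairs of points at maximum distance. Let $\beta(n)$ be the largest
chromatic number of a diameter graph in an $n$-dimensional normed
space. The vertices of a cube in the maximum norm give
$\beta(n)\geq2^n$. Boltyanski and Gohberg~\cite{BG} conjectured that
$2^n$ parts always suffice in Borsuk's partition problem for normed
spaces, which would give equality. The known upper bound is
$O(2^nn\log n)$; see~\cite{RZ,WXZ}.

\begin{theorem}\label{t:convex}
  For every $d\geq3$,
  \[
    \beta(d-1)+1\ \leq\ \cc(d)\ \leq\ \beta(d+1).
  \]
  Moreover, $\RP d$ has a convex normal quadrangulation containing the
  complete graph on $2^{d-1}+1$ vertices. In particular,
  $2^{d-1}<\cc(d)=O(2^dd\log d)$.
\end{theorem}

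Thus the question in~\cite{HNO} has a negative answer in every
dimension $d\geq3$ even for convex quadrangulations, whereas
Problem~\ref{p:KLNNO} would have a negative answer if convexity were
required. We do not determine $\cc(d)$ exactly. By
Theorem~\ref{t:convex}, the following problem is equivalent to asking
whether $\beta(n)=O(2^n)$, which to our knowledge is open.

\begin{problem}
  Is $\cc(d)=O(2^d)$?
\end{problem}

Our constructions build on earlier ideas. The proof of
Theorem~\ref{t:universal} thickens a hypersurface into a layer of
cubes, as do Babson and Chan~\cite{BC}. What we add is a way of making
the layer absorb all edges of a given graph while controlling the
chromatic number. The subdivision used for Theorem~\ref{t:convex} is
modelled on the Hexhoop template of Yamakawa and Shimada~\cite{YS} and
its convex generalisation by Schwartz and Ziegler~\cite{SZ}. The lower
bound adapts the perturbation method of Gerencs\'er and
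Harangi~\cite{GH}, which Novik~\cite{Novik} used to construct centrally
symmetric $2$-neighbourly polytopes. The upper bound rests on an
observation made for such polytopes by Linial and Novik~\cite{LN}.

The rest of the paper has three sections. Section~\ref{sec:tri} places
a given graph in a triangulation of $X$. Section~\ref{sec:quad} turns
this triangulation into a cubical complex and proves
Theorems~\ref{t:projective}, \ref{t:universal} and~\ref{t:spectrum}.
Section~\ref{sec:convex} contains the proof of Theorem~\ref{t:convex}.

\section{Prescribed graphs in triangulations}
\label{sec:tri}

We refer to~\cite{RS} for standard facts of piecewise-linear (PL)
topology. Simplices are identified with their vertex sets when
convenient, and $\hat\sigma$ is the barycentre of $\sigma$. The
edge-width of a complex is that of its $1$-skeleton. A subcomplex is
\emph{full} if it contains every simplex spanned by its vertices.

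Let $\KK$ be a finite simplicial complex and $\Gamma$ a subcomplex of
dimension at most one. Write $\sd(\KK,\Gamma)$ for the result of
performing stellar subdivisions at all simplices not in $\Gamma$, in
order of decreasing dimension. Its simplices are the non-empty sets
\begin{equation}\label{eq:sd}
  \tau\cup\{\hat\sigma_1,\dots,\hat\sigma_k\},\qquad
  \tau\subset\sigma_1\subset\dots\subset\sigma_k,\quad k\geq0,
\end{equation}
where $\tau$ is empty or a simplex of $\Gamma$, and the $\sigma_i$ are
simplices of $\KK$ not in $\Gamma$.

\begin{lemma}\label{l:sd}
  The complex $\KK'=\sd(\KK,\Gamma)$ has the following properties.
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item $\Gamma$ is a full subcomplex of $\KK'$.
  \item Let $uv$ be an edge of $\Gamma$ lying in no $3$-cycle of
    $\Gamma$. If $u,v\notin\alpha$ and both $\alpha\cup\{u\}$ and
    $\alpha\cup\{v\}$ are simplices of $\KK'$, then so is
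    $\alpha\cup\{u,v\}$.
  \item $\ew(\KK')\geq\min\{\girth(\Gamma),\ew(\KK)+1\}$, where forests
    have infinite girth.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Statement (1) is immediate from~\eqref{eq:sd}. For (2), write
  $\alpha$ in the form~\eqref{eq:sd}. A vertex of $\tau$ would be a
  common neighbour of $u$ and $v$ in $\Gamma$, so $\tau=\emptyset$.
  Every $\sigma_i$ contains both $u$ and $v$, and (2) follows.

  For (3), take a non-contractible closed walk of length $\ell$ in
  $\KK'$. If it lies in $\Gamma$, then $\ell\geq\girth(\Gamma)$.
  Otherwise, bisecting its edges in $\Gamma$ gives a closed walk of
  length less than $2\ell$ in the barycentric subdivision of $\KK$.
  This is a cyclic sequence of simplices of $\KK$ in which consecutive
  terms are properly nested, so fewer than $\ell$ of its terms are
  local minima for inclusion. Choose a vertex of each local minimum.
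  The part of the walk between two consecutive minima lies in one
  simplex of $\KK$. Hence the chosen vertices give a homotopic closed
  walk in $\KK$ of length less than $\ell$.
\end{proof}

The next lemma embeds a subdivision of $H$ and then removes the
subdividing vertices by edge contractions. Lemma~\ref{l:sd}(2) is the
familiar link condition for such contractions; compare~\cite{Nevo}.

\begin{lemma}\label{l:embed}
  Let $X$, $w$, $g$ and $H$ be as in Theorem~\ref{t:universal}. Then
  $X$ has a triangulation $\KK$ with $\ew(\KK)\geq g$ that contains $H$
  as a full subcomplex. Moreover, $w$ is represented by a cocycle on
  $\KK$ with value $1$ on every edge of $H$.
\end{lemma}

\begin{proof}
  Start with any triangulation of $X$, and let $U$ be the complement of
  its $(d-2)$-skeleton. Each $(d-1)$-simplex lies in exactly two
  $d$-simplices, so $U$ is a PL manifold. The double cover defined by
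  $w$ is a connected triangulated manifold, so any two of its
  $d$-simplices are linked by a sequence of $d$-simplices in which
  consecutive ones share a $(d-1)$-face. Thus $U$ contains a loop
  $\gamma$ with $w(\gamma)=1$. Place the vertices of $H$ in a small
  ball around a point of $\gamma$, and let each edge of $H$ run once
  along $\gamma$. Since $d\geq3$, general position turns this into a PL
  embedding of $H$ in $U$. After subdividing, we obtain a triangulation
  $\KK$ of $X$ with a subcomplex $\Gamma$ such that
  \begin{enumerate}[label=(\roman*)]
  \item $\Gamma$ is a subdivision of $H$, and the value of $w$ on each
    cycle of $\Gamma$ is the length modulo $2$ of the corresponding
    cycle of $H$;
  \item the link in $\KK$ of each vertex of $\Gamma$ is a PL
    $(d-1)$-sphere.
  \end{enumerate}

  Suppose that $\Gamma$ has a subdividing vertex $m$, with neighbours
  $u$ and $v$. As $H$ is simple, $u$ and $v$ are not adjacent in
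  $\Gamma$. Replace $\KK$ by $\sd(\KK,\Gamma)$, which preserves (i) and
  (ii). Let $S$ be the link of $m$, and let $A$ consist of the
  simplices of $S$ not containing $u$. By Newman's theorem, the closed
  complement of a PL ball in a PL sphere of the same dimension is a PL
  ball. Hence $A$ is a PL $(d-1)$-ball, and the cone $u*A$ is a PL
  $d$-ball with boundary $S$. By Lemma~\ref{l:sd}(2) applied to the
  edge $um$, every simplex of $u*A$ that belongs to $\KK$ belongs to
  $S$.

  We may therefore replace the ball $m*S$ by $u*A$ and obtain a
  simplicial complex. It is PL homeomorphic to $\KK$ by a map that is
  the identity outside the interior of the ball. The new complex has an
  edge $uv$, lying in the same ball as the path $umv$. Replacing that
  path of $\Gamma$ by this edge preserves (i) and (ii). After finitely
  many such steps, $\Gamma=H$.

  Now replace $\KK$ by $\sd(\KK,H)$ repeatedly. By Lemma~\ref{l:sd},
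  the graph $H$ becomes full and the edge-width eventually becomes at
  least $g$. Let $z$ be any cocycle representing $w$. By (i), the
  cochain $z+1$ vanishes on all cycles of $H$, so on $H$ it is the
  coboundary of a function $V(H)\to\ZZ_2$. Extend that function by zero
  and add its coboundary to $z$.
\end{proof}

\section{Prescribed graphs in normal quadrangulations}
\label{sec:quad}

Throughout this section, $\KK$ is a triangulation of a connected closed
manifold $X$ and $z$ is a $1$-cocycle on $\KK$ with values in $\ZZ_2$.
Further, $H$ is a full subcomplex of dimension at most one, possibly
empty, with $z=1$ on all its edges. Fullness implies that
\begin{equation}\label{eq:full}
  \text{no simplex of $\KK$ contains two different edges of $H$.}
\end{equation}

As $z$ is a cocycle, the vertices of a simplex $\sigma$ fall into one
or two non-empty \emph{classes}, with $z=1$ exactly on the edges
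joining different classes. Call $\sigma$ \emph{mixed} if it has two
classes. A \emph{side} is a pair $(\sigma,A)$, where $A$ is a class of
$\sigma$. Sides are partially ordered by inclusion in both coordinates.
We identify a vertex $u$ of $\KK$ with the minimal side
$(\{u\},\{u\})$. The sides $(e,\{u\})$ with $e\in E(H)$ are called
\emph{redundant}.

Let $c=(\sigma_1\subset\dots\subset\sigma_k)$ be a chain of mixed
simplices. Each of the two classes $A$ of $\sigma_k$ gives a chain of
sides $(\sigma_i,\sigma_i\cap A)$, $i=1,\dots,k$. If its first member
is a redundant side $(e,\{u\})$, replace that member by $u$. The two
resulting chains are the \emph{lifts} of $c$.

Define a graph $G=G(\KK,z,H)$ as follows. Its vertices are the
non-empty chains of non-redundant sides. It has
\begin{itemize}
\item a \emph{horizontal} edge $ss'$ whenever $s\subset s'$ and
  $|s'|=|s|+1$, and
\item a \emph{vertical} edge joining the two lifts of $c$, for every
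  non-empty chain $c$ of mixed simplices.
\end{itemize}
We regard $u\in V(H)$ as the vertex $\{u\}$ of $G$. For a vertex $s$
of $G$, let $(\sigma_s,A_s)$ be the largest side in $s$.

\begin{lemma}\label{l:cubulate}
  The graph $G$ is the $1$-skeleton of a cubical complex with the
  intersection property and with underlying space $X$. Each vertex $s$
  lies in $\sigma_s$, and each edge $ss'$ lies in a simplex of $\KK$
  containing $\sigma_s$ and $\sigma_{s'}$.
\end{lemma}

\begin{proof}
  We first decompose $X$ into simplices and prisms, ignoring $H$. Let
  $\sigma$ be a mixed simplex, and regard its classes $A$ and $B$ as
  faces. Its points have the form $(1-t)a+tb$ with $a\in A$, $b\in B$
  and $0\leq t\leq1$. Call $\{t\leq1/3\}$ the \emph{cap} of the side
  $(\sigma,A)$, and place this side at the point
  $\frac23\hat A+\frac13\hat B$. Treat $(\sigma,B)$ symmetrically. If
  $\sigma$ is not mixed, the cap of its only side is $\sigma$, and the
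  side is placed at $\hat\sigma$. Each cap is a convex polytope, and it
  is the cone from the chosen point over its intersection with
  $\partial\sigma$. That intersection is the union of the caps of all
  smaller sides. By induction, the union of all caps is triangulated by
  the chains of sides.

  The remaining part $\{1/3\leq t\leq2/3\}$ of a mixed simplex is
  identified with $A\times B\times[1/3,2/3]$ by the coordinates
  $(a,b,t)$. The faces of the polytope $A\times B$ correspond to the
  mixed faces of $\sigma$. Thus its barycentric subdivision has one
  simplex $\Delta_c$ for each chain $c$ of mixed faces of $\sigma$. The
  prisms $\Delta_c\times[1/3,2/3]$ fill the remaining part, and the two
  ends of each prism are the simplices of the two chains of sides over
  $c$. All of this is compatible with passing to faces of $\sigma$.

  Next we remove the redundant sides. Let $e=uv$ be an edge of $H$. The
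  only side below $(e,\{u\})$ is $u$, and all sides above it belong to
  mixed simplices. So the cells having $(e,\{u\})$ or $(e,\{v\})$ as a
  vertex are the prisms over chains $c$ starting with $e$, the ends of
  these prisms, and the simplices obtained by adding $u$ or $v$,
  respectively, to these ends.

  For such a chain $c$, let $R_c$ be the union of its prism and the two
  simplices just described. Extend the projection of the prism onto
  $\Delta_c$ affinely over the two simplices, sending $u$ and $v$ to
  the vertex of $\Delta_c$ that corresponds to $e$. Let $\lambda$ be
  the barycentric coordinate of that vertex. Each fibre of
  $R_c\to\Delta_c$ is an arc made of three segments, and the outer two
  are single points exactly when $\lambda=0$. Give these segments the
  lengths $\lambda,1,\lambda$, and rescale the arc to length one. This
  identifies $R_c$ with $\Delta_c\times[0,1]$, compatibly with
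  subchains and with the old product structure on $\{\lambda=0\}$. We
  now regard $R_c$ as a single prism. Its ends are the simplices of the
  two lifts of $c$. By~\eqref{eq:full}, this can be done for all edges
  of $H$ independently.

  The resulting complex has a simplex for each chain of non-redundant
  sides, and a prism for each chain of mixed simplices. To verify the
  intersection property, it suffices to show that the common vertices
  of two cells, if any, form the vertex set of a common face. This is
  clear for two simplices. A simplex cannot meet both ends of a prism,
  because comparable sides have nested classes, whereas sides from
  opposite ends have disjoint classes. This settles the case of a
  simplex and a prism. Consider prisms over $c$ and $c'$. If $c$ and
  $c'$ start with different edges of $H$, then they have no member in
  common by~\eqref{eq:full}, and the prisms share at most one vertex.
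  Otherwise their common vertices are those of the prism over
  $c\cap c'$.

  Finally, apply the standard cubical subdivision to each simplex: for
  each vertex $i$, take the cube on which the $i$th barycentric
  coordinate is largest. Subdivide each prism $\Delta_c\times[0,1]$
  into the products of the cubes of $\Delta_c$ with $[0,1]$. These are
  polytopal subdivisions that agree on common faces, so they give a
  cubical complex with the intersection property. Its vertices are the
  barycentres of the simplices, and its edges are those of $G$. The
  last assertion holds because the simplex of $s$ lies in $\sigma_s$,
  and the prism over $c$ lies in the largest member of $c$.
\end{proof}

\begin{lemma}\label{l:parity}
  We have $w(G)=[z]$ and $\ew(G)\geq\ew(\KK)$.
\end{lemma}

\begin{proof}
  For each vertex $s$ of $G$, choose a vertex $\varphi(s)\in A_s$. By
  the last assertion of Lemma~\ref{l:cubulate}, the map $\varphi$ sends
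  each closed walk $W$ of $G$ to a homotopic closed walk of $\KK$,
  possibly with stationary steps. This gives the inequality. The ends
  of a horizontal edge are sent into one class of a simplex, and the
  ends of a vertical edge into different classes. Hence $[z](W)$ is the
  number of vertical edges of $W$ modulo $2$. Horizontal edges change
  $|s|$ by one and vertical edges preserve it, so $W$ has an even
  number of horizontal edges. Therefore $[z](W)$ is the length of $W$
  modulo $2$.
\end{proof}

\begin{lemma}\label{l:colour}
  The graph $H$ is an induced subgraph of $G$, and
  $\chi(G)\leq\max\{4,\chi(H)\}$.
\end{lemma}

\begin{proof}
  The vertical edges incident with $V(H)$ come from the one-term chains
  $c=(e)$ with $e\in E(H)$, and they form a copy of $H$. No horizontal
  edge joins two vertices of $H$, so this copy is induced.

  The other vertical edges form a matching $M$. Indeed, let
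  $s\notin V(H)$ be a lift of $c$. If $s$ contains no vertex of $H$,
  then $c$ consists of the simplices underlying the sides in $s$. If
  $s$ starts with $u\in V(H)$, followed by a side of $\sigma_2$, then
  $c$ starts with an edge $uv$ of $H$ contained in $\sigma_2$, and this
  edge is unique by~\eqref{eq:full}. In both cases $s$ determines $c$.
  In the second case, the partner of $s$ in $M$ starts with $v$.

  Take a colouring $f$ of $H$ with colours
  $1,\dots,\max\{4,\chi(H)\}$. Give the vertices $s\notin V(H)$ with
  $|s|$ odd the colours $1$ and $2$, so that partners in $M$ differ.
  The vertices with $|s|$ even will get the colours $3$ and $4$. If
  such an $s$ starts with $u\in V(H)$ and $f(u)\in\{3,4\}$, give it the
  colour $7-f(u)$. Two partners that are both coloured by this rule
  start with adjacent vertices of $H$, so their colours differ. We can
  thus complete the assignment so that all partners in $M$ differ.

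  All vertical edges are now properly coloured. A horizontal edge joins
  chains whose sizes have different parities, so it is properly
  coloured if it misses $V(H)$. Finally, the horizontal neighbours of
  $u\in V(H)$ are chains of size two starting with $u$, and none of
  them has the colour $f(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:universal}]
  Take $\KK$ and $z$ from Lemma~\ref{l:embed}, and apply
  Lemmas~\ref{l:cubulate}--\ref{l:colour}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spectrum}]
  Clearly (2) implies (1). Since $w\neq0$, Theorem~\ref{t:EM} shows
  that (1) implies (3). Assume (3), and fix an integer $g$. If
  $k\geq4$, there is a $k$-chromatic graph $H$ of girth at least $g$,
  by a theorem of Erd\H{o}s~\cite{Erdos}. Theorem~\ref{t:universal}
  then gives the required quadrangulation.

  Suppose that $k=3$ and $w$ is integral. Then $w$ is the pull-back of
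  the non-zero class of $H^1(S^1;\ZZ_2)$ under a map $X\to S^1$. Regard
  $S^1$ as a $3$-cycle with vertices $0,1,2$. On a sufficiently fine
  iterated barycentric subdivision $\KK$ of a triangulation of $X$,
  this map has a simplicial approximation $p$. By Lemma~\ref{l:sd}(3)
  we may assume that $\ew(\KK)\geq g$. Let $z$ be $1$ exactly on the
  edges that $p$ maps onto the edge $12$. Then $z$ represents $w$, and
  $G=G(\KK,z,\emptyset)$ has parity class $w$ and edge-width at least
  $g$.

  Each mixed simplex is mapped onto the edge $12$, and its classes are
  the preimages of $1$ and $2$. For $i=1,2$, say that a vertex $s$ of
  $G$ has \emph{type $i$} if every side $(\sigma,A)$ in $s$ has
  $\sigma$ mixed and $p(A)=\{i\}$. Every vertical edge joins a vertex
  of type $1$ to one of type $2$. No horizontal edge does so, since its
  ends share a side. If $|s|$ is odd, give $s$ the colour $3$ when it
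  has type $1$, and the colour $1$ otherwise. If $|s|$ is even, give
  $s$ the colour $3$ when it has type $2$, and the colour $2$
  otherwise. This is a proper colouring, and $G$ is not bipartite.
  Hence $\chi(G)=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:spectrum} and Theorem~\ref{t:projective}]
  The standard cubical subdivision of any triangulation has a bipartite
  $1$-skeleton, so the value $2$ always occurs. The group
  $H^1(X;\ZZ_2)$ is zero exactly when $H_1(X;\ZZ)$ is finite of odd
  order, and it contains a non-zero integral class exactly when
  $H_1(X;\ZZ)$ is infinite. The corollary now follows from
  Theorem~\ref{t:spectrum}. For Theorem~\ref{t:projective}, use
  $H_1(\RP d;\ZZ)\cong\ZZ_2$, Theorem~\ref{t:spectrum}, and
  Theorem~\ref{t:universal} with $H=K_k$.
\end{proof}

\section{Convex normal quadrangulations}
\label{sec:convex}

We call a full-dimensional polytope $P$ \emph{symmetric} if $P=-P$. It
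is then the unit ball of a norm $\|\cdot\|_P$. The \emph{face fan} of
$P$ consists of the cones over its proper faces. The main step towards
Theorem~\ref{t:convex} is the following result, which allows us to
forget about cubes.

\begin{theorem}\label{t:cubical}
  Let $d\geq2$, and let $H$ be a graph with vertices $1,\dots,n$.
  Suppose that a symmetric $(d+1)$-polytope has $2n$ distinct vertices
  $\pm u_1,\dots,\pm u_n$ such that $[u_i,-u_j]$ is an edge whenever
  $ij\in E(H)$. Then $H$ is a subgraph of a convex normal
  quadrangulation of $\RP d$.
\end{theorem}

We shall subdivide the face fan repeatedly, using a standard patching
lemma (compare~\cite[Section~3.3]{SZ}).

\begin{lemma}\label{l:patch}
  Let $P$ be a symmetric polytope. Let $h$ be a continuous even
  function whose restriction to each cone of the face fan of $P$ is a
  maximum of finitely many linear functions. Then the domains of
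  linearity of these restrictions, with their faces, form the face fan
  of a symmetric polytope.
\end{lemma}

\begin{proof}
  Consider $\|\cdot\|_P+\varepsilon h$ for small $\varepsilon>0$. It is
  even, positive away from the origin, and linear on each new cone.
  Across a wall that passes through the interior of a maximal cone of
  the old fan, it is strictly convex because $h$ is. Across any other
  wall, it is strictly convex because $\|\cdot\|_P$ is and
  $\varepsilon$ is small. So it is a norm, and its unit ball has the
  required face fan.
\end{proof}

For $s,t,r\geq0$, put
\[
  \rho(s,t,r)=\max\{0,\ s-2t,\ t-2s,\ s/2-r,\ t/2-r\}.
\]
This function is convex and non-negative, and
\begin{equation}\label{eq:rho}
  \rho(s,0,r)=s,\qquad \rho(0,t,r)=t.
\end{equation}
Suppose that each of the indices $1,\dots,m$ is coloured black or
white. On the orthant $\RR_{\geq0}^{m+2}$ with coordinates
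$(a_0,b_0,x_1,\dots,x_m)$, put $r_i=x_{i+1}+\dots+x_m$ and define
\[
  (a_i,b_i)=
  \begin{cases}
    \bigl(\rho(a_{i-1},x_i,b_{i-1}+r_i),\ b_{i-1}\bigr)
      &\text{if $i$ is black,}\\
    \bigl(a_{i-1},\ \rho(b_{i-1},x_i,a_{i-1}+r_i)\bigr)
      &\text{if $i$ is white.}
  \end{cases}
\]
Let $\FF_0$ consist of the orthant and its faces. Suppose that
$a_{i-1}$ and $b_{i-1}$ are linear on each cone of $\FF_{i-1}$. On each
such cone, one of $a_i,b_i$ is linear and the other is a maximum of
linear functions. Let $\FF_i$ be obtained by dividing these cones into
the domains of linearity of $a_i+b_i$. Then $a_i$ and $b_i$ are linear
on each cone of $\FF_i$, and the process continues.

\begin{lemma}\label{l:orthant}
  Every non-zero cone of $\FF_m$ is a cone over a combinatorial cube.
\end{lemma}

\begin{proof}
  We use induction on $m$. For $m=0$, the orthant is a cone over a
  segment. Let $m\geq1$, and assume by symmetry that $1$ is black.
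  Write $s=a_0$, $t=x_1$ and $y=(b_0,x_2,\dots,x_m)$. Let $r$ be the
  sum of the coordinates of $y$, and write $\rho$ for $\rho(s,t,r)$.
  The map $\pi(s,t,y)=(\rho,y)$ takes values in $\RR_{\geq0}^{m+1}$.
  The indices $2,\dots,m$ define a fan $\FF'$ on that orthant, to which
  the induction hypothesis applies.

  The fan $\FF_1$ has five maximal cones $Q$, one for each term in the
  definition of $\rho$. On each of them $\pi$ is linear, and all later
  functions $a_i,b_i$ factor through $\pi$. As we shall see, $\pi(Q)$
  is the whole orthant or its facet $\{\rho=0\}$. Thus the maximal
  cones of $\FF_m$ are the sets $Q\cap\pi^{-1}(D)$, where $D$ is
  maximal among the cones of $\FF'$ contained in $\pi(Q)$.

  On the cone $Q$ where $\rho=0$, we have
  \[
    s\leq2t,\qquad t\leq2s,\qquad s\leq2r,\qquad t\leq2r.
  \]
  Here $\pi(Q)$ is the facet $\{\rho=0\}$, and $r$ is positive on
  $Q\setminus\{0\}$. The section $r=1$ of $Q\cap\pi^{-1}(D)$ is the
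  product of the cube $D\cap\{r=1\}$ with the quadrilateral whose
  vertices are $(0,0)$, $(2,1)$, $(2,2)$ and $(1,2)$. It is therefore a
  combinatorial cube.

  On the cones where $\rho=s-2t$ and $\rho=s/2-r$, we may use
  $(\rho,y,t)$ as linear coordinates. Comparing the five terms shows
  that these cones are given by $\rho\geq0$, $y\geq0$ and,
  respectively,
  \[
    0\leq t\leq\rho/2+r,\qquad\qquad \rho/2+r\leq t\leq2\rho+2r.
  \]
  In both cases, the upper bound for $t$ is strictly larger than the
  lower bound whenever $(\rho,y)\neq0$. So $\pi(Q)$ is the whole
  orthant, and the section $\rho+r=1$ of $Q\cap\pi^{-1}(D)$ is the
  region between two disjoint graphs of affine functions over a cube.
  This is again a combinatorial cube. The last two cones are obtained
  by interchanging $s$ and $t$. Since faces of cubes are cubes, the
  lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cubical}]
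  Let $P$ be the given polytope. Let $\widetilde H$ be the graph formed
  by the vertices $\pm u_i$ and the edges $[u_i,-u_j]$, $[-u_i,u_j]$
  for $ij\in E(H)$. A small generic symmetric perturbation of the
  vertices preserves all edges and makes $P$ simplicial. Whenever $P$
  is simplicial, each $x\in\RR^{d+1}$ is uniquely a non-negative
  combination $\sum_v x_vv$ of vertices whose support is a proper face
  or empty.

  We first arrange that
  \begin{equation}\label{eq:sep}
    \text{no vertex of $P$ is adjacent to two antipodal vertices.}
  \end{equation}
  For a proper face $\tau$, apply Lemma~\ref{l:patch} to
  $h(x)=-\min_{v\in\tau}x_v-\min_{v\in-\tau}x_v$. As no proper face
  contains both $\tau$ and $-\tau$, this performs stellar subdivisions
  at these two faces. Repeating this, we realise
  $\sd(\partial P,\widetilde H)$ as the boundary of a symmetric
  simplicial polytope. Its vertices correspond to the proper faces of
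  $P$, and adjacent vertices correspond to nested faces or to the ends
  of an edge of $\widetilde H$. A face $\sigma$ cannot be comparable by
  inclusion with both $\tau$ and $-\tau$, since no proper face contains
  antipodal points. So if $\sigma$ were adjacent to both $\tau$ and
  $-\tau$, all three would be vertices and both adjacencies would be
  edges of $\widetilde H$. This is impossible, because every edge of
  $\widetilde H$ joins some $u_i$ to some $-u_j$. Replacing $P$ by the
  new polytope, and each $u_i$ by the vertex on its ray, we
  obtain~\eqref{eq:sep}.

  List the vertices of $P$ as $\pm u_1,\dots,\pm u_N$, extending the
  given list. Write $x_i^+$ and $x_i^-$ for the coefficients of $u_i$
  and $-u_i$ in $x$, and put $r_i=\sum_{j>i}(x_j^++x_j^-)$. Define
  continuous functions on $\RR^{d+1}$ by $a_0=b_0=0$ and
  \[
    a_i=\rho(a_{i-1},x_i^+,b_{i-1}+r_i),\qquad
    b_i=\rho(b_{i-1},x_i^-,a_{i-1}+r_i).
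  \]
  By induction $a_i(-x)=b_i(x)$, so $a_i+b_i$ is even.

  Fix a proper face of $P$. Call its vertices of the form $u_i$ black
  and those of the form $-u_i$ white, and order them by their indices.
  On the cone over this face, at least one of $x_i^+,x_i^-$ vanishes
  identically for each $i$. By~\eqref{eq:rho}, step $i$ changes nothing
  if both vanish, and otherwise it is the step defined before
  Lemma~\ref{l:orthant}. So on this cone we are running that process,
  restricted to the face $a_0=b_0=0$ of the orthant. We may therefore
  apply Lemma~\ref{l:patch} successively to
  $a_1+b_1,\dots,a_N+b_N$. By Lemma~\ref{l:orthant}, the resulting
  symmetric polytope $P'$ is cubical.

  On the cone over an edge $[u_i,-u_j]$, equation~\eqref{eq:rho} shows
  that each $a_l$ is $0$ or $x_i^+$, and each $b_l$ is $0$ or $x_j^-$.
  This cone is never subdivided, so it is the cone over an edge of
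  $P'$. Hence the antipodal quotient of $\partial P'$ contains $H$.

  It remains to check the intersection property. Let $F,F'$ be proper
  faces of $P'$, lying in the cones over faces $\sigma,\sigma'$ of $P$.
  If $F$ met both $F'$ and $-F'$, there would be vertices
  $v\in\sigma\cap\sigma'$ and $v'\in\sigma\cap(-\sigma')$. Then $v$
  would be adjacent to $v'$ and $-v'$, contrary to~\eqref{eq:sep}. So
  the images of $F$ and $F'$ meet in at most one common face.
\end{proof}

\begin{remark}
  Symmetry played no part in producing cubes. Applied to a cyclic
  $4$-polytope whose vertices are coloured black and white, the same
  process keeps all edges between the two colours. Thus every bipartite
  graph is a subgraph of the graph of a cubical $4$-polytope.
\end{remark}

We now construct polytopes to which Theorem~\ref{t:cubical} applies.
Two points $p,q$ of a finite set $V\subset\RR^n$ are an
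\emph{antipodal pair} of $V$ if some linear function, non-constant on
$V$, attains its maximum over $V$ at $p$ and its minimum at $q$. The
pair is \emph{strictly antipodal} if the function can be chosen so that
these extremes are attained only at $p$ and $q$. When $V$ is the vertex
set of a cube, the next lemma follows from~\cite{GH}.

\begin{lemma}\label{l:strict}
  Let $V=\{p_1,\dots,p_m\}$, $m\geq2$, be the vertex set of a polytope
  in $\RR^n$. There is a set $Z=\{q_0,q_1,\dots,q_m\}$ of $m+1$ points
  in $\RR^{n+1}$ in which $q_0,q_j$ is a strictly antipodal pair for
  every $j\geq1$, and $q_i,q_j$ is a strictly antipodal pair whenever
  $p_i,p_j$ is an antipodal pair of $V$.
\end{lemma}

\begin{proof}
  Translate $V$ so that its centroid is the origin. For each $j$,
  choose a linear function $f_j$ with $|f_j|\leq1/4$ on $V$ whose
  minimum over $V$ is attained only at $p_j$. For small
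  $\varepsilon>0$, put $\delta_k=\varepsilon^k$ and
  \[
    q_0=(0,1),\qquad
    q_k=\bigl((1-\delta_k^2)p_k,\ \delta_k\bigr)\quad(k=1,\dots,m).
  \]
  The function $(p,t)\mapsto f_j(p)+t$ shows that $q_0,q_j$ is a
  strictly antipodal pair when $\varepsilon$ is small.

  Let $p_i,p_j$ be an antipodal pair with $i<j$. Choose a linear
  function $f$ with maximum $f(p_i)=1$ and minimum $f(p_j)=-\mu<0$ over
  $V$, and put
  \[
    F(p,t)=f(p)+\delta_i^2f_j(p)+2\delta_it.
  \]
  As $\varepsilon\to0$, we have $F(q_0)\to0$ and $F(q_k)\to f(p_k)$ for
  $k\geq1$. So only the indices with $f(p_k)=1$ can give the maximum of
  $F$ over $Z$, and only those with $f(p_k)=-\mu$ can give the minimum.

  If $f(p_k)=1$, then
  \[
    F(q_k)=1+\delta_i^2-(\delta_k-\delta_i)^2
           +\delta_i^2(1-\delta_k^2)f_j(p_k).
  \]
  The last term is at most $\delta_i^2/4$ in absolute value, while
  $(\delta_k-\delta_i)^2\geq(1-\varepsilon)^2\delta_i^2>\delta_i^2/2$
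  for $k\neq i$. Hence the maximum is attained only at $q_i$. If
  $f(p_k)=-\mu$, then
  \[
    F(q_k)=-\mu+(\mu\delta_k^2+2\delta_i\delta_k)
           +\delta_i^2(1-\delta_k^2)f_j(p_k).
  \]
  The middle term is always non-negative, and for $k=j$ it is
  $o(\delta_i^2)$, since $\delta_j\leq\varepsilon\delta_i$. By the
  choice of $f_j$, the minimum is attained only at $q_j$. There are
  finitely many pairs, so one value of $\varepsilon$ serves for all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:convex}]
  We begin with the lower bound. Take a finite set $S$ in a
  $(d-1)$-dimensional normed space whose diameter graph has chromatic
  number $\beta(d-1)$, and let $V$ be the vertex set of $\conv S$. If
  $x,y\in S$ are at maximum distance, then a linear function of dual
  norm one with value $\|x-y\|$ at $x-y$ shows that they are an
  antipodal pair of $S$. Send each point of $S$ to a vertex of the
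  smallest face of $\conv S$ containing it. This maps antipodal pairs
  of $S$ to antipodal pairs of $V$. So the graph of antipodal pairs of
  $V$ has chromatic number at least $\beta(d-1)$. Let $Z\subset\RR^d$
  be given by Lemma~\ref{l:strict}, and let $H$ be the graph of its
  strictly antipodal pairs. Then $\chi(H)\geq\beta(d-1)+1$.

  Put $u_k=(q_k,1)\in\RR^{d+1}$. Let $P$ be the convex hull of the
  points $\pm u_k$ and of a very small cube centred at the origin.
  Suppose that a linear function $F$ attains its maximum over $Z$ only
  at $q_i$ and its minimum only at $q_j$. Then
  \[
    (q,t)\longmapsto F(q)-\tfrac12\bigl(F(q_i)+F(q_j)\bigr)\,t
  \]
  takes the same positive value at $u_i$ and $-u_j$, and smaller values
  at all other points $\pm u_k$ and on the small cube. Hence
  $[u_i,-u_j]$ is an edge of $P$. As $H$ has no isolated vertex, all
  the points $\pm u_k$ are vertices of $P$. By
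  Theorem~\ref{t:cubical}, some convex normal quadrangulation of
  $\RP d$ contains $H$. If we start instead with the vertex set $V$ of
  a $(d-1)$-cube, in which all pairs are antipodal, then $H$ is the
  complete graph on $2^{d-1}+1$ vertices.

  For the upper bound, let $G$ be a non-bipartite convex normal
  quadrangulation, obtained from a symmetric cubical $(d+1)$-polytope
  $P$. The graph of $P$ is connected, and it is bipartite because
  $H^1(S^d;\ZZ_2)=0$. The antipodal map interchanges its two colour
  classes, since otherwise $G$ would be bipartite. We can thus identify
  $V(G)$ with one colour class, in which $u$ and $v$ are adjacent if
  and only if $[u,-v]$ is an edge of $P$. The midpoint of such an edge
  lies on $\partial P$, so $\|u-v\|_P=2$. No two points of $P$ are
  further apart. Therefore $G$ is a subgraph of a diameter graph, and
  $\chi(G)\leq\beta(d+1)$.

  For completeness, we recall the bound on $\beta(n)$. Let $n\geq3$ and
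  $\theta_n=n\ln n+n\ln\ln n+5n$. By results of Rogers~\cite{Rogers}
  and of Rogers and Zong~\cite{RZ}, a convex body $C\subset\RR^n$ can
  be covered by at most $\theta_n\vol(C-D)/\vol(D)$ translates of a
  convex body $D$. Let $S$ be a finite set of diameter $2$ in a norm
  with unit ball $B$. For $0<\lambda<1$, take
  $C=\conv S+(1-\lambda)B$ and $D=\lambda B$. The body
  $L=C-D=\conv S+B$ satisfies $(L-L)/2\subseteq2B$, so
  $\vol(L)\leq2^n\vol(B)$ by the Brunn--Minkowski inequality. No
  translate of $D$ contains two points at distance $2$. Letting
  $\lambda\to1$ gives $\beta(n)\leq2^n\theta_n$, and hence
  $\cc(d)\leq2^{d+1}\theta_{d+1}$.
\end{proof}

\end{document}
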